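# Strong convergence of stable bundles of arbitrary rank after blowing up

Claude

*Autonomous unpublished manuscript*

## 0. Introduction.

By theorems of Donaldson [D2], Uhlenbeck–Yau [UY], Buchdahl [B1] and Li–Yau [LY], a stable bundle on a compact complex surface carries an essentially unique Hermitian-Einstein connection. For a sequence of such connections on a fixed topological bundle, Uhlenbeck's theorems [U1], [U2] give only a weak limit: some number $k$ of units of charge is lost at finitely many points.

Buchdahl conjectured [B3, §6] that this loss can always be prevented by blowing up the surface and passing to the Hermitian-Einstein connections of the pulled-back bundles. In [B2, Theorems 1.3, 1.4] he proved this in two cases. If the weak limit is stable, $2k-1$ blowups suffice. If the rank is $2$ and $b_1$ is even, $2C-1$ blowups suffice, where $C\ge k$ is the total charge. For reducible weak limits of higher rank he obtained convergence only after complex gauge transformations which do not preserve the Hermitian-Einstein condition.

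The main results of this paper (Theorems 1.2 and 1.3) settle the conjecture. When $b_1$ is even it holds **in every rank and for every weak limit, with at most $k$ blowups**. This bound is optimal. On every surface with odd $b_1$ the conjecture fails, already in rank $2$.

It is not enough to find a locally free limit of the pulled-back bundles, because that limit may be unstable. Moreover, when the weak limit is reducible, the Hermitian-Einstein metrics on the blowups can differ from the original ones by unbounded automorphisms which depend on the centres chosen. The proof therefore works with quantities unchanged by such automorphisms. It shows that for some $j\le3$ there are $j$ blowups which together recover at least $j$ units of charge.

Related later work treats limits on reducible surfaces ([MTT], [T]), algebraic bubbles in rank $2$ ([C]), weak limits as flat limits of torsion-free sheaves ([Z]), and the connections on the pull-back of a single stable bundle ([DS]). To my knowledge, [B2] and [B3] remain the best published results on the conjecture.

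The reduction to local monads below follows the strategy of [B2], with a different construction. Lemma 2.2 adapts an argument of Buchdahl and Schumacher [BS] to a surface with holes. Use is also made of the Grassmannian model of loop groups [PS], of trace invariants of matrices [P], and of rescaling in the manner of Brody [Br].

## 1. Preliminaries.

Let $X$ be a compact complex surface with a positive $\bar\partial\partial$-closed $(1,1)$-form $\omega$, and define degree, slope $\mu$ and stability as in [B1]. A bundle admits a Hermitian-Einstein connection exactly when it is *quasi-stable*, that is, a direct sum of stable bundles of equal slope. The *charge* of a sheaf of rank $r$ is $C=c_2-\frac{r-1}{2r}c_1^2$. It is non-negative for semi-stable torsion-free sheaves. For such a sheaf $G$, write $\operatorname{gr}G$ for the graded sheaf of a filtration with stable torsion-free quotients of slope $\mu(G)$.

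Let $E_i$ be stable holomorphic structures on a unitary bundle $E_{\rm top}$. After passage to a subsequence and gauge transformations, their Hermitian-Einstein connections converge smoothly off a finite set $S$ to that of a quasi-stable bundle $E$. The same holds if the metrics and complex structures vary and converge.

The multiplicity of $p\in S$ is the second Chern number of $E_i$ on a small ball about $p$, relative to the boundary frame coming from a frame of $E$ on the ball. It is positive, and makes $S$ a cycle of degree $k=C(E_{\rm top})-C(E)$. The pair $(E,S)$ is the *weak limit*. The convergence is *strong* if $S=0$.

Suppose $\pi$ blows up one point, with exceptional line $L$, and $G$ is a bundle with $G|_L=\bigoplus\mathcal O(n_j)$ and $\sum n_j=0$. The integer $C(G)-C((\pi_*G)^{**})$ is the *local charge* of $G$ at this centre. By [B3, 2.3, 2.7, 2.9]:

* it is at least $\frac12\sum|n_j|$, and it vanishes exactly when $G$ is a pull-back;
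* if it equals $1$, then $G\simeq\mathcal O(L)\oplus\mathcal O(-L)\oplus\mathcal O^{r-2}$ near $L$.

For an iterated blowup, local charges are defined by blowing down one line at a time.

The surfaces $X_P$ obtained from $X$ by $n$ successive blowups of points are the fibres of a holomorphic submersion $\mathcal B_{n+1}\to\mathcal B_n$ of compact manifolds [K]. Here $\mathcal B_0$ is a point, $\mathcal B_1=X$, and $\mathcal B_{n+1}$ is the blowup of the diagonal in $\mathcal B_n\times_{\mathcal B_{n-1}}\mathcal B_n$. Convergence of blowups means convergence in $\mathcal B_n$.

Let $\sigma_n$ be a closed $(1,1)$-form on $\mathcal B_{n+1}$ which represents minus the last exceptional divisor and is positive on its lines. As in [B2], put
$$\omega_0=\omega,\qquad \omega_n=\pi^*\omega_{n-1}+\alpha_n\sigma_n .$$
For small $\alpha_n>0$ this form is positive and $\bar\partial\partial$-closed on every $X_P$.

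**Lemma 1.1** (cf. [B2, Proposition 1.2]). *Let $b_1(X)$ be even, and consider torsion-free sheaves of rank at most $r$ and charge at most $C_0$. Given $\alpha_1,\dots,\alpha_{n-1}$, there is $\epsilon_n>0$, independent of $P$, such that stability, quasi-stability and semi-stability on $X_P$ do not depend on $\alpha_n\in(0,\epsilon_n)$. For such $\alpha_n$, pull-back under the last blowup preserves stability of bundles, and direct image preserves semi-stability.*

**Proof:** Write $t=\alpha_n$, ranging over a short interval $[0,t_0]$. By [B1, Proposition 2], $\omega_n$ differs from a closed form $\tilde\omega$ by $\partial\bar u+\bar\partial u$ for some $(1,0)$-form $u$. Stokes' theorem gives $\int\tilde\omega^2\ge\int\omega_n^2>0$. So the degree is intersection with a class $\varpi_t\in H^{1,1}(X)\oplus\mathbb R^n$ of positive square, independent of $P$.

Suppose $G$ is semi-stable at some $t>0$, and $0\to G_1\to G\to G_2\to0$ has torsion-free terms of equal slope, with $G_j$ of rank $r_j>0$. Then $\xi=r_2c_1(G_1)-r_1c_1(G_2)$ is orthogonal to $\varpi_t$, and
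$$C(G)=C(G_1)+C(G_2)+\frac{-\xi^2}{2r_1r_2(r_1+r_2)} .$$
By the Hodge index theorem all three terms are non-negative, and $\xi$ lies in a finite set independent of $P$, $G$ and $t$. Choose $\epsilon_n$ so that each function $\xi\cdot\varpi_t$ is either identically zero or has no zero in $(0,\epsilon_n)$.

Let $\nu(t)$ be the maximum of $\mu(G_1)-\mu(G)$ over subsheaves of smaller positive rank. It is attained [B1, Lemma 4], and $\nu$ is convex. If $\nu$ vanishes somewhere in $(0,\epsilon_n)$, it is nowhere negative, by the choice of $\epsilon_n$. Thus stability is independent of $t$, and applying this to the summands of $\operatorname{gr}G$ deals with the other two notions. The last assertions follow on letting $t\to0$. ∎

Take $C_0=C(E_{\rm top})$, and fix once and for all a decreasing sequence of weights $\alpha_n<\epsilon_n$.

**Theorem 1.2.** *Suppose $b_1(X)$ is even. Let $E_i$ be stable holomorphic structures on a unitary bundle $E_{\rm top}$ of any rank $r$, with weak limit $(E,S)$, and let $k=C(E_{\rm top})-C(E)$. After passage to a subsequence:*

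1. *There are blowups $\pi_i:\widetilde X_i\to X$ with $n\le k$ centres, converging to a blowup $\pi:\widetilde X\to X$ whose exceptional divisor lies over $S$.*
2. *The bundles $\pi_i^*E_i$ are $\omega_n$-stable, and their Hermitian-Einstein connections converge strongly to that of a quasi-stable bundle $\widetilde E$ on $\widetilde X$.*
3. *The bundle $E'=(\pi_*\widetilde E)^{**}$ is semi-stable, and $(\operatorname{gr}E')^{**}\simeq E$.*
4. *If $E$ is stable, or if $r=2$ and $k>0$, then $\widetilde E$ is stable.*

**Theorem 1.3.**

(a) *For all $r\ge2$ and $k\ge1$ there is a sequence as in Theorem 1.2 on $\mathbb P_2$ for which statement 2 requires $n\ge k$.*

(b) *If $b_1(X)$ is odd, there is a sequence of stable $2$-bundles on $(X,\omega)$, with trivial determinant and fixed $c_2$, having the following property. On no convergent sequence of blowups, with convergent Gauduchon metrics, do the pull-backs of a subsequence carry strongly convergent Hermitian-Einstein connections.*

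Section 2 shows that different limits of one sequence are related by automorphisms of $E$. This is used in §3 to attach to a point of $S$ a sequence of monads which serves for all the relevant limits at once. In §4 the jumping curves of these monads are used to recover some charge with at most three blowups. In §5 the centres are moved until the charge recovered is at least their number, which proves Theorem 1.2. Theorem 1.3 is proved in §6.

## 2. Comparison of limits.

In §§2–5, $b_1(X)$ is even. To avoid repeated passage to subsequences, fix a non-principal ultrafilter on the indices. Limits are taken along it, and "for large $i$", $O$, $o$ and $\asymp$ are understood accordingly. Thus every sequence of blowups with a fixed number of centres converges, and the pull-backs have a weak limit. A quantity which tends to $0$ for every sequence of parameters does so uniformly. The index $i$ is often omitted.

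Let $Y_i\to Y$ be a convergent sequence of blowups of $X$. From now on $E_i$ denotes the pull-back to $Y_i$, and $(E,S)$ the weak limit on $Y$. Say that $E_i$ *tends to* a bundle $G$ if, off a finite set, there are smooth identifications under which the $\bar\partial$-operators converge on compact sets. No condition is imposed on metrics.

Let $Q\subset Y$ be the complement of finitely many small disjoint coordinate bidiscs. Identify $Y_i$ with $Y$ so that the complex structures converge, and are independent of $i$ on larger bidiscs. If $(G,\nabla)$ is Hermitian-Einstein on $Y$, the $(0,1)$-part of $\nabla$ on $Y_i$ can be written $\bar\partial_i=\bar\partial+\mu_i\nabla$. Here $\mu_i\to0$ is supported in a fixed compact subset of the interior of $Q$.

Let $\mathcal H(G)$ be the Hilbert space of sections $g\in L^2_3(Q)$ with $\bar\partial g\in L^2_3(Q)$, the norms being defined by $\nabla$. Products are continuous in these spaces, since $L^2_3(Q)$ is a Banach algebra. Moreover
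$$\|g\|_{L^2_3}\le {\rm Const.}\,\big(\|\bar\partial g\|_{L^2_3}+\|g\|_{L^2}\big).\tag{2.1}$$
In the interior this is ellipticity. Near a bidisc, cut off $g$ and use a holomorphic frame. The horizontal and vertical lines missing the bidisc cover its complement. On each of them, apply the one-variable inequality $\|v\|_{L^2}\le{\rm Const.}\|\bar\partial v\|_{L^2}$, valid for compactly supported $v$, to each derivative.

Hence $\bar\partial$ has closed range on $\mathcal H(G)$. If $\deg G=0$, its kernel consists of the parallel sections over $Y$, by Hartogs' theorem and the Bochner vanishing theorem. Call a $(0,1)$-form *normalised* if it is $L^2_3$-orthogonal to the range.

**Lemma 2.2.** *Let $G,G'$ be Hermitian-Einstein bundles of equal slope. Let $a,a'\in L^2_3(Q)$ be sufficiently small $(0,1)$-forms with values in $\operatorname{End}G$ and $\operatorname{End}G'$, and let $i$ be large.*

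(a) *An automorphism near $1$ in $\mathcal H(\operatorname{End}G)$, depending continuously on $(a,\mu_i)$, transforms $\bar\partial_i+a$ so that $a$ becomes normalised.*

(b) *If $a,a'$ are normalised, every holomorphic map $g\in\mathcal H(\operatorname{Hom}(G',G))$ from $(G',\bar\partial_i+a')$ to $(G,\bar\partial_i+a)$ is the restriction of a parallel homomorphism over $Y$.*

**Proof:** Let $T$ be orthogonal projection onto the range of $\bar\partial$, followed by the inverse of $\bar\partial$ with values in $(\ker\bar\partial)^\perp$. For (a), solve $T(u^{-1}\bar\partial_iu+u^{-1}au)=0$ for $u\in1+(\ker\bar\partial)^\perp$ by the implicit function theorem. The derivative in $u$ at $u=1$, $a=0$, $\mu_i=0$ is the identity.

For (b), write $g=\gamma+v$ with $\gamma$ parallel and $v=T\bar\partial g$. Multiplication by $\gamma$ is adjoint to multiplication by $\gamma^*$, which commutes with $\bar\partial$. So $\gamma a'-a\gamma$ is normalised. Applying $T$ to $\bar\partial_ig=ga'-ag$ gives $v=T(va'-av-\mu_i\nabla v)$, and smallness forces $v=0$. ∎

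**Proposition 2.3.**

(a) *If $E_i$ tends to a semi-stable bundle $G$, then $(\operatorname{gr}G)^{**}\simeq E$.*

(b) *Let $\pi_i:\widetilde Y_i\to Y_i$ be further blowups, with limit $\pi$. Let $(\widetilde E,\widetilde S)$ be the weak limit of $\pi_i^*E_i$, and put $E'=(\pi_*\widetilde E)^{**}$. Then $E'$ is semi-stable and $(\operatorname{gr}E')^{**}\simeq E$. The multiplicity of a point $p$ in $S-\pi_*\widetilde S$ is the length of $E/\operatorname{gr}E'$ at $p$ plus the local charges of $\widetilde E$ over $p$.*

**Proof:** Choose $Q$ to avoid $S$, the points where convergence to $G$ fails, and the singularities of $\operatorname{gr}G$. Split the filtration of $G|_Q$ smoothly and rescale the summands. This writes $G|_Q$ as $(\operatorname{gr}G)^{**}$ with an arbitrarily small perturbation of its $\bar\partial$-operator.

The bundles $E$ and $(\operatorname{gr}G)^{**}$ have the same $c_1$, hence the same slope. By Lemma 2.2, the identity of $E_i$ is, up to automorphisms near $1$, a parallel isomorphism between them. This proves (a). It also shows that they define the same relative Chern numbers for $E_i$.

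In (b), $E'$ is semi-stable by Lemma 1.1, and $E_i$ tends to it. So (a) applies. The formula results from computing the relative Chern number at $p$ by way of $\widetilde E$, $E'$ and $(\operatorname{gr}E')^{**}$ in turn. ∎

In particular $\widetilde S$ lies over $S$, and the *gain* $C(\widetilde E)-C(E)=\deg S-\deg\widetilde S$ is a non-negative integer. Call the sequence of blowups *inert* if its gain is $0$.

**Corollary 2.4.**

(a) *A sequence of blowups is inert if and only if $\widetilde E\simeq\pi^*E$, and if and only if $\pi_i^*E_i$ tends to $\pi^*E$. Thus inertness does not depend on the order of centres with distinct limits, and it persists when a centre with limit outside $\widetilde S$ is added.*

(b) *Let $z$ be the last centre, or one of the last two if these have distinct limits. If the local charge at $z$ is $0$ and the sequence with $z$ omitted is inert, then the whole sequence is inert.*

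**Proof:** If the local charge at such a centre $z$ vanishes, the stable summands of $\widetilde E$ descend to stable bundles of equal slope, the remaining centres keeping their weights. By Lemma 1.1 and Proposition 2.3(a), their sum is the weak limit with $z$ omitted. This proves (b). Repeating it shows that $\widetilde E\simeq\pi^*E$ in the inert case. The rest follows from Proposition 2.3(a), since $\pi^*E$ is quasi-stable. ∎

## 3. Local monads.

Fix $x_0\in S$, of multiplicity $m$. Let $Q$ be the complement of small bidiscs about the points of $S$. At $x_0$ use coordinates on $\{|x|,|y|<3\}$, the bidisc removed being $\{|x|,|y|<1\}$. Over $Q$ write $E_i=(E,\bar\partial_i+a_i)$, with $a_i$ normalised and $a_i\to0$.

Decomposing $E$ into stable summands gives a holomorphic trivialisation on the chart, with fibre $W=E_{x_0}$, in which all endomorphisms of $E$ are constant. All parallel sub-bundles are then constant too.

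Any small integrable $a$ determines a frame as follows. On the pseudoconvex domain $\{|x|<3,\ 1<|y|<3\}$, let $K$ be a bounded scalar operator on $L^2$ such that $\bar\partial K$ is the orthogonal projection onto closed $(0,1)$-forms. Put $\varphi=(1+Ka)^{-1}1$. The form $\theta=\bar\partial\varphi+a\varphi$ is orthogonal to the closed forms and satisfies $\bar\partial\theta=-a\wedge\theta$. Hörmander's estimate $\|\theta\|\le{\rm Const.}\|\bar\partial\theta\|$ gives $\theta=0$. So $\varphi$ is holomorphic, and it is close to $1$ on compact sets.

Use $\varphi$ along $|y|=2$ to extend the bundle trivially over $|y|\ge2$, obtaining a bundle on $\{|x|\le2\}\times\mathbb P_1$. On each vertical line where this bundle is trivial, let $e$ be the holomorphic frame equal to the standard one at $y=\infty$. Applied to $E_i$, this gives frames $e_i$. For each $\epsilon>0$ they are defined on $\epsilon\le|x|\le2$ when $i$ is large.

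**Lemma 3.1.** *Consider a sequence of blowups whose centres converge to points over $\{|x|,|y|<1\}$, and suppose $C(E')=C(E)$. Then there are $\gamma_i\in\operatorname{Aut}E\subset GL(W)$ such that:*

(a) *$\gamma_i^{-1}a_i\gamma_i\to a_\infty$ uniformly, where $(E,\bar\partial+a_\infty)\simeq E'$ over $Q$; in the inert case $a_\infty=0$;*

(b) *under the identifications defining the weak limit $\widetilde E$, the frames $e_i\gamma_i$ converge to a frame $e_\infty$ of $E'$ away from the vertical lines through $x_0$ and the limiting centres, and $e_\infty$ extends as a holomorphic frame across those lines;*

(c) *a parallel sub-bundle of $E$ preserved by $a_\infty$, regarded as a sub-bundle of $E'|_Q$, is given in the frame $e_\infty$ by the corresponding constant subspace of $W$.*

**Proof:** Here $\operatorname{gr}E'=E$. So over all of $Y$, the bundle $E'$ can be written as an arbitrarily small perturbation of $E$, with perturbation zero in the inert case. The convergence to $E'$, followed by Lemma 2.2(a), writes $E_i|_Q$ as $(E,\bar\partial_i+a_i')$ with $a_i'$ normalised and convergent. Lemma 2.2(b) gives $a_i'=\gamma_i^{-1}a_i\gamma_i$.

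The construction of $\varphi$ and $e$ commutes with constant changes of frame, so $a'_i$ yields the frame $e_i\gamma_i$. The frame $\varphi$ of $a_\infty$ is close to one which extends over the whole bidisc. Hence the extension of $E'$ is trivial on every vertical line, and (b) follows. The construction also commutes with restriction to a constant invariant subspace, which gives (c). ∎

Use $e_i$ along $|x|=2$ to extend further over $\mathbb P_1\times\mathbb P_1$. The resulting bundle has $c_2=m$ and is trivial on both lines at infinity. Blowing up their intersection and contracting them gives a bundle on $\mathbb P_2$ which is trivial at infinity.

By [D1] there are $A,B\in\operatorname{End}\mathbb C^m$, $b:W\to\mathbb C^m$ and $c:\mathbb C^m\to W$, depending on $i$, such that the fibre at $(x,y)$ is
$$\{(v_0,v_1,v_2):(B-y)v_0-(A-x)v_1+bv_2=0\}$$
modulo the image of the injective map $v\mapsto((A-x)v,(B-y)v,cv)$.

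The non-trivial vertical lines are given by the eigenvalues of $A$, which therefore tend to $0$. The sections with $v_0=0$ and $v_2$ constant trivialise the other vertical lines and are constant at $y=\infty$. So they may be identified with $e_i$. In this frame, $(v_0,v_1,v_2)$ has coordinate vector $v_2+c(x-A)^{-1}v_0$.

Fix a circle $|x|=\epsilon\le1$, and split the $W$-valued $L^2$ functions on it as $H_+\oplus H_-$, according to non-negative and negative powers of $x$. For $\psi$ holomorphic on the closed disc, let $\Lambda(\psi)$ be the space of boundary values, in the frame $e_i$, of holomorphic sections over the graph $y=\psi(x)$. The distance between closed subspaces is the norm of the difference of their orthogonal projections.

For a polynomial $\psi$ put
$$D(\psi)=\det(\psi(A)-B),\qquad F(\psi)=c(\psi(A)-B)^{-1}b .$$
If $(\psi(A)-B)v_0=bv_2$, division of $\psi(A)-\psi(x)$ by $A-x$ gives a section $(v_0,v_1(x),v_2)$ over the graph. It is non-zero when $v_0\ne0$, because $(A-x)^{-1}v_0$ then has a pole in the disc. Taking first $v_2=0$ and then $v_2$ arbitrary proves the following.

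**(3.2)** *If $\Lambda(\psi)\cap H_-=0$, then $D(\psi)\ne0$, and the unique matrix of the form $1+O(1/x)$ with columns in $\Lambda(\psi)$ is*
$$1+c(x-A)^{-1}(\psi(A)-B)^{-1}b=1+F(\psi)/x+\cdots .$$

Convergent bundles on convergent discs have convergent holomorphic frames. So Lemma 3.1 has this consequence, provided the limiting centres lie over $|x|<\epsilon$.

**(3.3)** *If the strict transforms of the graphs of $\psi_i$ converge to a disc missing $\widetilde S$, then $\gamma_i^{-1}\Lambda(\psi_i)$ converges to the space of boundary values, in the frame $e_\infty$, of sections of $\widetilde E$ over that disc. In the inert case the limit is $H_+$, so $D(\psi_i)\neq0$ for large $i$ if the $\psi_i$ are polynomials.*

On the blowup at $z_1=(x_1,y_1)$, use the coordinates $(x,s)$ with $s=(y-y_1)/(x-x_1)$. A further centre $z=(x_2,s_2)$ determines the pencil
$$\psi_t(x)=y_1+(x-x_1)\big(s_2+t(x-x_2)\big).\tag{3.4}$$
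After $z$ is blown up, $(x,t)$ are coordinates, so these curves become disjoint. Hence (3.3) applies for all but finitely many $t$. Call the limit $\Lambda_t$.

**Lemma 3.5.** *In the situation of Lemma 3.1, suppose the local charges at $z_1$ and $z$ are $0$ and $1$, and any other centre has limit distinct from that of $z$. Then there are $N\in\operatorname{End}W$, with $N\ne0=N^2$, and an affine function $\Delta(t)$ such that, for all but finitely many $t$:*

* *if $\Delta\equiv0$, then $\Lambda_t\cap H_-\ne0$;*
* *otherwise $e_\infty\big(1+N/(\Delta(t)x)\big)$ is a frame of $\widetilde E$ along the disc, and $\gamma_i^{-1}F(\psi_t)\gamma_i\to N/\Delta(t)$.*

**Proof:** By Proposition 2.3(b), $\lim z$ lies over $x_0$. Near its exceptional line, $\widetilde E$ has a frame $e_\infty M\operatorname{diag}(x^{-1},x,1,\dots,1)$, with $M(x,s)$ holomorphic and invertible. After a change of basis of $W$, $M=1$ at $\lim z$. Along the curve, $M^{-1}=1+xM_1(t)+O(x^2)$ with $M_1$ affine in $t$.

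Put $\Delta=-(M_1)_{21}$, and let $N$ be the elementary matrix with entry $1$ in position $(1,2)$. If $\Delta(t)=0$, the first basis vector divided by $x$ lies in $\Lambda_t$. Otherwise
$$\operatorname{diag}(x,x^{-1},1,\dots,1)\,M^{-1}\big(1+N/(\Delta x)\big)$$
is holomorphic and invertible at $x=0$. Then $\Lambda_t=(1+N/(\Delta x))H_+$ is complementary to $H_-$, and (3.2) gives the convergence. ∎

## 4. Jumping curves.

Consider sequences of blowups whose centres all converge to points over $x_0$. Call one *simple* if it has one centre and *double* if it has two. Call it a *fork* if it has three centres $z_1,z_+,z_-$, where $z_\pm$ converge to distinct points of the exceptional line of $z_1$.

**Lemma 4.1.** *Let $z_1=(x_1,y_1)$, $z_\pm=(x_\pm,s_\pm)$ be an inert fork, with $s_\pm$ bounded. Put $\ell_\pm=y_1+s_\pm(x-x_1)$ and $g_\pm=(x-x_1)(x-x_\pm)$. Suppose the matrices*
$$Z_\pm=(\ell_\pm(A)-B)^{-1}g_\pm(A)$$
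*exist and have bounded eigenvalues. Then the eigenvalues of $Z_+Z_-$ tend to $0$.*

**Proof:** Fix $t_\pm\in\mathbb C$ such that the corresponding points of the exceptional lines of $z_\pm$ are not in $\widetilde S$. For a bounded sequence $\theta$, put
$$\Psi=\begin{pmatrix}\ell_++t_+g_+&\theta g_+\\ g_-&\ell_-+t_-g_-\end{pmatrix}=y_1+(x-x_1)\Psi_1 .$$
The limit of $\Psi_1(0)$ has distinct eigenvalues. So on a small disc $|x|\le\epsilon$ there are holomorphic matrices $\Gamma$, converging to an invertible limit, with $\Gamma\Psi\Gamma^{-1}=\operatorname{diag}(\psi_+,\psi_-)$. The characteristic equation shows that $\psi_\pm-\ell_\pm-t_\pm g_\pm$ is $(x-x_1)(x-x_+)(x-x_-)$ times a convergent holomorphic function. By (3.3), $\gamma_i^{-1}\Lambda(\psi_\pm)\to H_+$, with the same $\gamma_i$ for both signs.

Since $\gamma_i$ acts on $W$ and $\Gamma$ acts on $\mathbb C^2$, they commute. Hence, for large $i$, the space $\Gamma^{-1}\big(\Lambda(\psi_+)\oplus\Lambda(\psi_-)\big)$ meets $H_-\oplus H_-$ only in $0$.

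Suppose $v_0\in\mathbb C^m\otimes\mathbb C^2$ is killed by the block matrix $\Psi(A)-B$. As in §3, $(B-\Psi(x))v_0=(A-x)v_1(x)$ for a polynomial $v_1$. The two components of $(\Gamma v_0,\Gamma v_1,0)$ are then sections over the graphs of $\psi_\pm$, with coordinates $\Gamma c(x-A)^{-1}v_0$. But $c(x-A)^{-1}v_0\in H_-\oplus H_-$, so both sections vanish. Then $(A-x)^{-1}v_0$ has no pole, and $v_0=0$.

It follows that the polynomial
$$p(t_+,t_-,\theta)=\det\begin{pmatrix}1+t_+Z_+&\theta Z_+\\ Z_-&1+t_-Z_-\end{pmatrix}$$
has no bounded sequence of roots $\theta$. Since $p(t_+,t_-,0)$ is bounded, $p(t_+,t_-,\theta)-p(t_+,t_-,0)\to0$. This holds for $t_\pm$ outside finite sets, and the degrees are bounded, so by interpolation it holds at $t_\pm=0$. Thus $\det(1-\theta Z_+Z_-)\to1$. ∎

**Proposition 4.2.** *Some simple blowup, double blowup or fork is not inert.*

**Proof:** Suppose they are all inert. Write
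$$D(w+sx+ux^2)=\prod_{j=1}^m\big(w-w_j(s,u)\big).$$
The roots tend to $0$ locally uniformly in $(s,u)$, by (3.3) applied to graphs which stay away from $x_0$. Put
$$h_j=\partial_uw_j+(\partial_sw_j)^2 .$$

There is a fixed bidisc $\Omega$ on which the $w_j$ are holomorphic and
$$|w_j-w_l|\asymp d_{jl},\qquad|\partial_s^2w_j|\asymp\lambda_j,\qquad|h_j|\asymp\beta_j\tag{4.3}$$
uniformly, for some sequences of non-negative constants tending to $0$. To see this, note that a sequence of non-zero polynomials of bounded degree is comparable to its norm away from the zeros of its normalised limit. Applied to the discriminant of the square-free part of $D$, this makes the roots holomorphic.

Next, each function in (4.3) which is not identically zero satisfies a polynomial equation of bounded degree over $\mathbb C[s,u]$, with non-zero constant term. Apply the same remark to the coefficients. At each point two terms of the equation are comparable, so the modulus of the function is within a bounded factor of one of boundedly many constants. Connectedness of $\Omega$ gives (4.3).

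After shrinking $\Omega$, Cauchy's estimates bound the derivatives of these functions by the same constants. Replacing $y$ by $y-s_0x-u_0x^2$ and $B$ by $B-s_0A-u_0A^2$ changes nothing in §3, so assume $\Omega$ is centred at $0$.

If some $\lambda_j=0$, then $w_j(s,0)=y_1-sx_1$ with $(x_1,y_1)\to0$. So $D$ vanishes on all non-vertical lines through this point. By (3.3), the simple blowup there is not inert. Hence all $\lambda_j>0$, and two cases remain.

*Case 1: $\lambda_j^3=O(\beta_j)$ for some $j$.* Write $w,h,\lambda,\beta$ for $w_j,h_j,\lambda_j,\beta_j$. Let $\rho,\kappa>0$ be small constants. For $|s|\le\rho$ put
$$\ell^s=w(s,0)+\kappa\beta+sx,\qquad x_1(s)=\frac{w(-s,0)-w(s,0)}{2s},\qquad x_2(s)=-\partial_sw(s,0),$$
and $g^s=(x-x_1)(x-x_2)$. These are holomorphic in $s$, including at $s=0$. The lines $\ell^{s}$ and $\ell^{-s}$ meet over $x_1(s)$, and $\delta:=x_1-x_2=O(\lambda)$.

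For $|t|\le\rho$, evaluate the roots and their derivatives at $(s-t(x_1+x_2),\,t)$. Then
$$D(\ell^s+tg^s)=\prod_l\big(\kappa\beta+f(t)+w-w_l\big),\qquad f(t)=w(s,0)+tx_1x_2-w .\tag{4.4}$$
Put $q(t)=x_2+\partial_sw$. Then $f(0)=q(0)=0$, and differentiation gives
$$f'=q(q+\delta)-h,\qquad q'=\partial_sh-(2q+\delta)\,\partial_s^2w .$$
Gronwall's inequality gives $q=O(\beta+\lambda^2)$. Hence $f'=O(\beta+\lambda^3)=O(\beta)$, while $|f'(0)|\asymp\beta$.

Choose $\kappa$ so small that, for each $l$, either $d_{jl}=o(\beta)$ or $|w-w_l|\ge2\kappa\beta$. Then (4.4) has no zeros in a fixed disc $|t|\le t_0$. So $Z(s)=(\ell^s(A)-B)^{-1}g^s(A)$ is holomorphic on $|s|\le\rho$ and has bounded eigenvalues.

At $s=0$, $f/\beta$ converges to a non-constant function vanishing at $t=0$. For small $\kappa$, Hurwitz's theorem therefore gives a bounded root of $\kappa\beta+f(t)$. Thus $Z(0)$ has an eigenvalue bounded away from $0$.

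On the other hand, by Lemma 4.1 the non-leading coefficients of the characteristic polynomial of $Z(s)Z(-s)$ tend to $0$ uniformly on $|s|=\rho$. By the maximum principle they do so at $s=0$, where the matrix is $Z(0)^2$. This is a contradiction.

*Case 2: $\beta_j=o(\lambda_j^3)$ for all $j$.* Put $\lambda=\lambda_1$ and $J=\{j:d_{1j}=o(\lambda)\}$. Moving the origin to a point $(x_1,y_1)$ replaces $s$ by $s+2ux_1$ and $w_j$ by $w_j+sx_1+ux_1^2-y_1$. It leaves $h_j$ and $\partial_s^2w_j$ unchanged. By such translations, tending to $0$, arrange that $A$ is invertible, $w_1(0,0)=0$ and $\partial_sw_1(0,0)\in[\lambda,2\lambda]$.

The identity $\partial_u\partial_sw_1=\partial_sh_1-2\,\partial_sw_1\,\partial_s^2w_1$ gives $\partial_sw_1=O(\lambda)$, and then $\partial_uw_1=O(\lambda^2)$. So for all $j\in J$, the functions $w_j/\lambda$ converge to one function $\phi(s)$, with $\phi(0)=0$ and $\phi'(0)\phi''(0)\ne0$.

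Put $M=A^{-1}B$, so that $D(sx+ux^2)=\det A\,\det(s-M+uA)$. For small fixed $\rho$ and $|u|\le\rho$, the eigenvalues of $M-uA$ in $|s|\le2\rho$ are therefore the solutions $s_j(u)\to0$ of $w_j(s,u)=0$, for $j\in J$. They satisfy $|s_j-s_l|\asymp d_{jl}/\lambda$. Implicit differentiation gives
$$s_j'=\partial_sw_j-h_j/\partial_sw_j,\qquad s_j''=-\partial_sw_j\,\partial_s^2w_j+o(\lambda^2).$$
Consequently
$$\lambda^{-2}\sum_{j\in J}s_j''(0)\to-|J|\,\phi'(0)\phi''(0)\ne0 .\tag{4.5}$$

Let $R(s)=(s-M)^{-1}=R_0(s)+R_1(s)$, where $R_0$ is the part on the generalised eigenspaces of the $s_j(0)$. Then $R_0R_1=R_1R_0=0$, and for $|s|<\rho$
$$R_1(s)=\frac1{2\pi\sqrt{-1}}\oint_{|s'|=\rho}\frac{R(s')\,ds'}{s'-s}.\tag{4.6}$$
Differentiate the identity $2\pi\sqrt{-1}\sum s_j(u)=\oint s\operatorname{tr}(s-M+uA)^{-1}ds$ twice, and integrate by parts. This gives
$$2\pi\sqrt{-1}\sum_{j\in J}s_j''(0)=\oint_{|s|=\rho}\operatorname{tr}(RARA)\,ds=2\oint_{|s|=\rho}\operatorname{tr}(R_0AR_1A)\,ds .$$
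The $R_1R_1$ term drops out because it is holomorphic inside the circle. The $R_0R_0$ term drops out because it is holomorphic outside and decays like $s^{-2}$.

Divide $J$ into classes by the relation $s_j(0)-s_l(0)=O(\lambda^2)$. For one $j$ in each class, put $\xi_j=-s_j'(0)$, and let $C_j$ be the circle about $s_j(0)$ of radius a large constant times $\lambda^2$. The last integral is the sum of the integrals over the $C_j$. In each of these, $A$ may be replaced by $A-\xi_j$, and then $R_0$ by $R$. The circles have total length $O(\lambda^2)$. So by (4.6), a contradiction to (4.5) follows if
$$\operatorname{tr}\big(R(s)(A-\xi_j)\,R(s')(A-\xi_j)\big)\to0\qquad\text{for } s\in C_j,\ |s'|=\rho .$$

This is the trace of $Z_+Z_-$ for the fork $z_1=0$, $z_+=(\xi_j,s)$, $z_-=(\xi_j,s')$. To apply Lemma 4.1, it suffices that neither $s-t\xi_j$ nor $s'-t\xi_j$ is an eigenvalue of $M-tA$ for $t$ in a fixed disc about $0$. For $s'$ this is clear, since $\xi_j\to0$. For $s$ it follows from the estimates
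$$|s-s_l(0)|\asymp\lambda^2+d_{jl}/\lambda,\qquad s_l(t)+t\xi_j-s_l(0)=O\big(|t|(\lambda^2+d_{jl}/\lambda)\big)\qquad(l\in J).$$
This completes the proof. ∎

## 5. Convergence of connections.

It remains to turn a positive gain into one at least equal to the number of centres. The following lemma of Liouville type is needed. For a function $f(w,t)$ and a point $z=(x,s)$, write $f[z](t)=f(s-tx,t)$.

**Lemma 5.1.** *Let $I_i=f_i/g_i$, where $f_i,g_i$ are polynomials in $(w,t)$ of bounded degree. Let $d\ge0$ be an integer and $V$ a ball centred at $z^0$. Suppose that for every sequence $z_i\in V$, $g_i[z_i]\not\equiv0$ for large $i$ and*
$$I_i[z_i](t)\to\kappa\,\Delta(t)^{-d}$$
*for all but finitely many $t$, where $\kappa\in\mathbb C$ and the affine function $\Delta\not\equiv0$ depend on the sequence. If $\kappa=0$ whenever $\lim z_i\ne z^0$, then $\kappa=0$ always.*

**Proof:** In terms of norms of coefficient vectors, $\|f_i[z]\|\le{\rm Const.}\|g_i[z]\|$ on $V$, since otherwise some sequence would violate the hypothesis. Given $z_i\to z^0$, translate so that $z_i=0$ and $V\supset\{|z|\le\rho_0\}$.

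For any sequence $0<\rho_i\le\rho_0$, divide $f_i(\rho_iw,t)$ and $g_i(\rho_iw,t)$ by the norm of the latter. By the inequality both converge, say to $\bar f$ and $\bar g\ne0$. The claim is that $\bar I=\bar f/\bar g$ is independent of $w$.

If $\lim\rho_i>0$, then $\bar I=0$. If $\rho_i\to0$, then $\|\bar f[z]\|\le{\rm Const.}\|\bar g[z]\|$ on all of $\mathbb C^2$, and $\bar I$ has the form $\kappa\Delta^{-d}$ on a generic line of the $(w,t)$-plane. Unless it vanishes, it thus has no zero and at most one pole on a generic line. So it is a constant multiple of $l^{-d}$ with $l$ affine. If $d>0$ and $l$ involved $w$, then $l[z]\equiv0$ for some $z$, and the inequality would fail near $z$. This proves the claim.

Write $f_i=\sum f_{ij}(t)w^j$ and $g_i=\sum g_{ij}(t)w^j$. By the claim, $f_{ij}/g_{ij}\to\bar I$ whenever $j$ maximises $\|g_{ij}\|\rho_i^j$. As the radius increases from $0$ to $\rho_0$, the maximising index starts at $0$ and changes a bounded number of times. At each change, the old and new indices both maximise. So the limit of $I_i[0]=f_{i0}/g_{i0}$ equals $\bar I$ for $\rho_i=\rho_0$, which is $0$. ∎

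**Proposition 5.2.** *Suppose every simple blowup is inert.*

(a) *If some double blowup is not inert, then some double blowup has gain at least $2$.*

(b) *If every double blowup is inert but some fork is not, then some fork has gain at least $3$.*

**Proof:** Suppose the conclusion fails. Embed the given sequence in a family with parameters $(\tau,z)\in[0,1]\times V_0$, as follows.

In (a), let $z_1(\tau)$ move along the segment from a fixed point near, but different from, $x_0$ at $\tau=0$ to the given first centre at $\tau=1$. The second centre $z$ ranges over the disjoint union $V_0$ of two compact sets. One is $\{|x|\le\delta,\ |s|\le2\}$, with $\delta$ small. The other is the same set with $x$ and $y$ interchanged, and for it the construction of §3 is made with $x$ and $y$ interchanged. When $z_1\to x_0$, the interiors of these sets cover its exceptional line.

In (b), choose the coordinates so that neither direction of the fork is vertical, and keep $z_1$ fixed. Let $z=z_+$ range over a small closed ball $V_0$ about its given limit. Move the $s$-coordinate of $z_-(\tau)$ along a short segment, so that $z_-(1)$ is the given centre and $\lim z_-(0)$ is not a bubbling point of the simple blowup at $z_1$.

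By Corollary 2.4(a) and Proposition 2.3(b), a sequence $(\tau_i,z_i)$ is inert if $\tau_i=0$, or if some centre does not converge to a point over $x_0$, or if $\lim z_i$ is not a bubbling point of the blowup at $z_1$.

For a sequence which is not inert, Corollary 2.4(b) shows that the local charge at $z$ is positive, and in case (b) so is that at $z_-$. Since the gain is less than $2$, respectively $3$, these local charges equal $1$, the local charge at $z_1$ is $0$, and $C(E')=C(E)$. Thus Lemma 3.1 applies to every sequence in the family, and Lemma 3.5 applies to every one which is not inert.

*Step 1: choice of $\tau$.* Take $\epsilon=1$. For given $i,\tau,z$, give $W$ the inner product obtained by evaluating the Hermitian-Einstein metric of the pull-back of $E_i$ on the frame $e_i$ at $(1,0)$. Let $\Phi_i(\tau,z)\in[0,1]$ be the mean over $|t|\le1$ of the distance from $\Lambda(\psi_t)$ to $H_+$, for the pencil (3.4). In case (b), take the larger of this number and the corresponding number for $z_-$.

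For fixed $i$ the pull-backs are stable. So their Hermitian-Einstein metrics are unique up to scale, and depend continuously on $(\tau,z)$ by the implicit function theorem. Hence $\Phi_i$ is continuous.

Along any sequence of parameters, the inner products converge when expressed in the frames $e_i\gamma_i$. By (3.3) and Lemma 3.5, $\lim\Phi_i=0$ exactly for the inert sequences, and $\lim\Phi_i=1$ if $\Delta\equiv0$ at $z$ or at $z_-$.

It follows that $\max_z\Phi_i(0,z)\to0$, while $\max_z\Phi_i(1,z)\to\eta$ for some $\eta\in(0,1]$. By the intermediate value theorem, choose $\tau_i$ with
$$\max_z\Phi_i(\tau_i,z)=\eta/2 ,$$
and keep this sequence fixed. Now the case $\Delta\equiv0$ never occurs, whatever the sequence $z_i$. A maximising sequence $z_i^0$ is not inert. Its limit $z^0$ lies on the exceptional line of $z_1$, so it can be regarded as an interior point of $V_0$.

*Step 2: a non-zero trace.* Let $\widetilde E$, $a_\infty$ and $N$ belong to the sequence $z_i^0$. In case (b), let $N_-$ be the matrix given by Lemma 3.5 at $z_-$. Consider products of the following endomorphisms of $W$:

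* holonomies of the Hermitian-Einstein connection of $E$;
* values of $a_\infty$ on tangent vectors of $Q$, carried to $x_0$ along arbitrary paths by that connection;
* $N$, and in case (b) also $N_-$.

Let $\mathcal R$ be the span of the products having at least one factor of the second or third kind. The claim is that one of these products has non-zero trace.

If not, the algebra $\mathcal R$ is nilpotent. The subspaces $\mathcal R^jW$ are invariant under holonomy, so they define a filtration of $E$ by parallel sub-bundles. It is preserved by $a_\infty$, $N$ and $N_-$, all of which act as zero on the quotients.

This is therefore a holomorphic filtration of $E'|_Q$ with graded bundle $E|_Q$. By Levi's extension theorem it extends to a filtration of $E'$, and hence of $\widetilde E$, by saturated subsheaves. By Lemma 3.1(c), the frames of Lemma 3.5 are adapted to it and induce $e_\infty$ on the quotients. So the graded sheaf of $\widetilde E$ agrees with $\pi^*E$ off a finite set. In particular, all the subsheaves have slope $\mu(\widetilde E)$. As $\widetilde E$ is quasi-stable, the filtration splits and $\widetilde E\simeq\pi^*E$. This is impossible, since $z_i^0$ is not inert.

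*Step 3: the contradiction.* Take a product with non-zero trace, and let $d$ be the number of its factors $N$. Replace $a_\infty$ by $a_i$, and replace each $N$ by
$$F\big(y_1+(x-x_1)(w+tx)\big).$$
In case (b), replace each $N_-$ by $F(\psi^-_{t'})$, where $\psi^-$ is the pencil of $z_-$. Here $t'$ is a fixed number which is not a zero of the normalised limit of the polynomials $t\mapsto D(\psi_t^-)$. This choice is independent of $z$. Since the degrees are bounded, it ensures that the convergence in Lemma 3.5 holds at $t'$.

The trace of the new product is a rational function $I_i(w,t)$ of bounded degree, with denominator a power of $D(y_1+(x-x_1)(w+tx))$. Automorphisms of $E$ are parallel, so $I_i$ is unchanged when $a_i$ and $F$ are conjugated by any $\gamma_i\in\operatorname{Aut}E$.

For each sequence $z_i$ near $z^0$, conjugate by the $\gamma_i$ belonging to that sequence. Lemmas 3.1 and 3.5 then give $I_i[z_i](t)\to\kappa\Delta(t)^{-d}$. For inert sequences $\kappa=0$, by (3.2) and (3.3). Bubbling points are isolated, so on a small ball $V$ about $z^0$ every sequence with $\lim z_i\neq z^0$ is inert. But $\kappa\ne0$ for $z_i^0$, by Step 2. This contradicts Lemma 5.1. ∎

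**Proof of Theorem 1.2:** Start with $Y_i=X$. If $S\ne0$, Propositions 4.2 and 5.2 give, for some $j\in\{1,2,3\}$, a sequence of blowups with $j$ centres converging to points over $S$ and with gain at least $j$. Replace $Y_i$ by these blowups. The degree of the bubbling cycle drops by at least $j$, and the new cycle lies over the old one. The process therefore ends with no bubbling after at most $k$ centres in all.

Convergence along the ultrafilter gives convergence of a subsequence, the topologies being metrisable. With Lemma 1.1 this proves statements 1 and 2. Statement 3 is Proposition 2.3(b).

If $E$ is stable, then $E'=E$, so $\widetilde E$ cannot split. Suppose $r=2$ and $\widetilde E$ splits. By Lemma 1.1 its summands have equal degree for all small $\alpha_n$, so they are trivial on the last exceptional line and descend. Repeating this gives $\widetilde E\simeq\pi^*E$, so $k=0$. ∎

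## 6. Examples.

**Proof of Theorem 1.3(a):** Let $E$ be a stable $r$-bundle on $\mathbb P_2$. Let $\mathcal F$ be the kernel of a surjection from $E$ onto the structure sheaf of $k$ distinct points. Near each point, $\mathcal F$ is the cokernel of $(x,y,0,\dots,0):\mathcal O\to\mathcal O^{r+1}$, which deforms to the locally free cokernel of $(x,y,t,0,\dots,0)$. Since $H^2(\operatorname{End}E)=0$, these local deformations are induced by a global one (cf. [A]).

This gives stable bundles $E_i$ tending to $E$, with relative Chern number $1$ at each point. By Proposition 2.3(a) and its proof, their weak limit is $E$, bubbling once at each point. For any sequence of blowups, $E'=E$. So by Proposition 2.3(b), bubbling persists at each of the $k$ points over which no limiting centre lies. ∎

**Proof of Theorem 1.3(b):** When $b_1(X)$ is odd, the degree does not vanish on $\operatorname{Pic}^0(X)$ [B1, Proposition 2]. So there are line bundles $L_i\to\mathcal O$ of negative degree.

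Let $\Sigma$ consist of $p_g+1$ general points. No non-zero section of $K_X$ vanishes at $p_g$ of them. By semi-continuity, the same is true of $K_X\otimes L_i^{-2}$ for large $i$. The Cayley–Bacharach condition therefore holds, and Serre's construction gives locally free extensions
$$0\to L_i\to E_i\to L_i^{-1}\otimes\mathcal I_\Sigma\to0,\qquad \det E_i=\mathcal O,\quad c_2(E_i)=p_g+1 .$$

A line bundle mapping non-trivially to $E_i$ either maps to $L_i$, or equals $L_i^{-1}(-C)$ for an effective divisor $C$ containing $\Sigma$. The areas of curves in $X$ have a positive lower bound, and $\deg L_i\to0$. So in both cases the degree is negative for large $i$, and $E_i$ is stable. (That stable bundles on a Hopf surface can have subsheaves of degree arbitrarily near $0$ is remarked in [B3, §1].)

Suppose that Hermitian-Einstein connections on pull-backs $\pi_i^*E_i$ converged strongly, to a bundle $\widetilde E$. The maps $\pi_i^*L_i\to\pi_i^*E_i$, normalised in $L^2$, would have a subsequence converging to a non-zero holomorphic section of $\widetilde E$. As $\widetilde E$ is Hermitian-Einstein of degree $0$, this section is parallel, hence nowhere zero. Then $c_2(\widetilde E)=0$, whereas strong convergence gives $c_2(\widetilde E)=p_g+1$. ∎

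## REFERENCES

Results in [B2] and [B3] are cited by their numbers in the arXiv versions.

[A] I. V. Artamkin, "Deforming torsion-free sheaves on an algebraic surface", *Math. USSR-Izv.* 36 (1991) 449–485.

[Br] R. Brody, "Compact manifolds and hyperbolicity", *Trans. Amer. Math. Soc.* 235 (1978) 213–219.

[B1] N. P. Buchdahl, "Hermitian-Einstein connections and stable vector bundles over compact complex surfaces", *Math. Ann.* 280 (1988) 625–648.

[B2] N. P. Buchdahl, "Sequences of stable bundles over compact complex surfaces", *J. Geom. Anal.* 9 (1999) 391–428; arXiv:alg-geom/9505005.

[B3] N. P. Buchdahl, "Blowups and gauge fields", *Pacific J. Math.* 196 (2000) 69–111; arXiv:alg-geom/9505006.

[BS] N. Buchdahl and G. Schumacher, "Polystability and the Hitchin-Kobayashi correspondence", arXiv:2002.03548.

[C] X. Chen, "Bubbling of rank two bundles over surfaces", arXiv:2506.09614.

[DS] R. Dervan and L. M. Sektnan, "Hermitian Yang-Mills connections on blowups", arXiv:1707.07638.

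[D1] S. K. Donaldson, "Instantons and geometric invariant theory", *Commun. Math. Phys.* 93 (1984) 453–460.

[D2] S. K. Donaldson, "Anti self-dual Yang-Mills connections over complex algebraic surfaces and stable vector bundles", *Proc. Lond. Math. Soc.* 50 (1985) 1–26.

[K] S. L. Kleiman, "Multiple-point formulas I: Iteration", *Acta Math.* 147 (1981) 13–49.

[LY] J. Li and S.-T. Yau, "Hermitian-Yang-Mills connection on non-Kähler manifolds", in *Mathematical Aspects of String Theory* (World Scientific, 1987).

[MTT] D. Markushevich, A. S. Tikhomirov and G. Trautmann, "Bubble tree compactification of moduli spaces of vector bundles on surfaces", arXiv:1110.6525.

[PS] A. Pressley and G. Segal, *Loop Groups* (Oxford University Press, 1986).

[P] C. Procesi, "The invariant theory of $n\times n$ matrices", *Adv. Math.* 19 (1976) 306–381.

[T] N. V. Timofeeva, "On a new compactification of moduli of vector bundles on a surface, III: Functorial approach", arXiv:0911.1542.

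[U1] K. K. Uhlenbeck, "Connections with $L^p$ bounds on curvature", *Commun. Math. Phys.* 83 (1982) 31–42.

[U2] K. K. Uhlenbeck, "Removable singularities in Yang-Mills fields", *Commun. Math. Phys.* 83 (1982) 11–30.

[UY] K. K. Uhlenbeck and S.-T. Yau, "On the existence of Hermitian-Yang-Mills connections in stable vector bundles", *Commun. Pure Appl. Math.* 39 (1986) 257–293.

[Z] K. Zhou, "Algebraic limits of Hermitian-Yang-Mills connections on Kähler surfaces", arXiv:2610.01221.
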